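\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\Cat}{\textup{Cat}}

\begin{document}
\title{Asymptotics for the rotation distance between two random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choose two binary trees with $n$ internal nodes independently and uniformly at random, and let $D_n$ be the least number of rotations that turns one into the other. Equivalently, $D_n$ is the distance between two random vertices of the associahedron. We prove that $D_n/n$ converges to a constant and that $D_n$ is asymptotically normal, with a variance of order between $n$ and $n\log n$. For Yule trees the same holds with a linear variance. The proof also shows that the number of loops in a uniform meandric system is asymptotically normal, which strengthens the law of large numbers of F\'eray and Th\'evenin \cite{FT}. Following an approach that Schweinsberg and Shuai \cite{SS} used for the site frequency spectrum, we build the trees from a sequence of independent random variables and approximate the statistic by a sum of functions of windows of that sequence.
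\end{abstract}

\section{Introduction}

Binary trees with ordered leaves describe the bracketings of a product, the states of a search tree, and the triangulations of a convex polygon. In each of these settings, the elementary way to modify a tree is a rotation, which exchanges the two forms
$$((X,Y),Z)\quad\longleftrightarrow\quad(X,(Y,Z))$$
of a subtree made of three smaller subtrees $X$, $Y$, and $Z$. In a triangulation, a rotation is the flip of one diagonal. Let $\T_n$ be the set of rooted plane binary trees with $n\ge0$ internal nodes, whose cardinality is the Catalan number $\Cat_n$. We label the leaves $0,\dots,n$ from left to right, and give the label $t$ to the most recent common ancestor of the leaves $t-1$ and $t$. The rotation distance $d(T,T')$ is the least number of rotations that transforms $T\in\T_n$ into $T'\in\T_n$. It is the graph distance on the associahedron.

This distance was studied by Culik and Wood \cite{CW}, and its worst case is well understood. Sleator, Tarjan, and Thurston \cite{STT} proved that its maximum is $2n-6$ for large $n$, and Pournin \cite{Pou} proved this for all $n\ge11$. Dorfer \cite{Dor} recently showed that computing it is NP-hard.

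Much less is known about the distance between two typical trees. Cleary, Rechnitzer, and Wong \cite{CRW} analyzed the diagonals shared by two uniform triangulations. Their count gives linear upper and lower bounds on the expected distance, which differ by a factor of two. Cleary and Maio \cite{CM} studied how many pairs of trees admit no simple reduction. Cleary and Nadeem \cite{CN} simulated a tractable variant, in which rotations are allowed at only two places, and found that it typically lies in a narrow band. As far as we know, no limit theorem has been proved for the rotation distance itself. We prove a law of large numbers and a central limit theorem in the two standard models of random binary trees.

\subsection{The uniform case}

Our main result concerns two uniformly chosen vertices of the associahedron. We write $\Rightarrow$ for convergence in distribution as $n\to\infty$.

\begin{theorem}\label{thm:uniform}
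Let $D_n$ be the rotation distance between two independent uniform elements of $\T_n$. There is a constant $\kappa\in(0,2)$ such that
$$\frac{D_n-\kappa n}{\sqrt{\Var(D_n)}}\Rightarrow N(0,1).$$
Moreover, $\E[D_n]=\kappa n+o(\sqrt{\Var(D_n)})$, and there are $c,C>0$ such that $cn\le\Var(D_n)\le Cn\log n$ for all large $n$. In particular, $D_n/n\to\kappa$ in $L^2$.
\end{theorem}

\begin{remark}
Two questions are left open. We do not identify $\kappa$, for which we only have the elementary bounds $0.907<\kappa<1.815$. Also, the proof shows that $\Var(D_n)/n$ has a limit in $(0,\infty]$, but it does not decide whether that limit is finite.
\end{remark}

\subsection{The Yule case}

A Yule tree is grown by repeatedly splitting a uniformly chosen leaf. It is the shape of a random binary search tree. By Lambert's construction \cite{Lam}, it is also the shape of the genealogy of a sample from a birth and death process. In this model we obtain the exact order of the variance.

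\begin{theorem}\label{thm:yule}
Let $D^*_n$ be the rotation distance between two independent Yule trees in $\T_n$. There are constants $\kappa^*\in(0,2)$ and $w^*\in(0,\infty)$ such that $\Var(D_n^*)/n\to w^*$ and
$$\frac{D^*_n-\kappa^*n}{\sqrt n}\Rightarrow N(0,w^*).$$
\end{theorem}

\subsection{Meandric systems}

A meandric system of size $n$ consists of two noncrossing perfect matchings of $2n$ points on a line, one drawn above the line and one below. The arcs form a collection of loops. Goulden, Nica, and Puder \cite{GNP} and Kargin \cite{Kar} showed that the expected number of loops in a uniform system has order $n$, and F\'eray and Th\'evenin \cite{FT} proved a law of large numbers. Janson and Th\'evenin \cite{JT} proved a central limit theorem for the number of loops of one given shape. We are not aware of an earlier central limit theorem for the total number.

\begin{theorem}\label{thm:meander}
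Let $M_n$ be the number of loops in a uniform meandric system of size $n$. There is a constant $\kappa^\circ$ such that
$$\frac{M_n-\kappa^\circ n}{\sqrt{\Var(M_n)}}\Rightarrow N(0,1),$$
and there are $c,C>0$ such that $cn\le\Var(M_n)\le Cn\log n$ for all large $n$.
\end{theorem}

\subsection{A general result}

The three theorems follow from one statement. Write $A\circ_iB$ for the tree obtained by replacing leaf $i$ of $A$ with the tree $B$. Let $F$ be a real function on $\bigcup_{n\ge0}\T_n\times\T_n$ which satisfies the following conditions for some constant $K$.
\begin{enumerate}
\item[(A1)] A rotation of $T$ or of $T'$ changes $F(T,T')$ by at most $K$.
\item[(A2)] For all $n,m\ge0$, $A,A'\in\T_n$, $B,B'\in\T_m$, and $0\le i\le n$,
$$|F(A\circ_iB,A'\circ_iB')-F(A,A')-F(B,B')|\le K.$$
\item[(A3)] The difference between the maximum and the minimum of $F$ on $\T_n\times\T_n$ is unbounded in $n$.
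\end{enumerate}

\begin{theorem}\label{thm:general}
Assume \textup{(A1)--(A3)}. Let $F_n=F(T_n,T_n')$, where $T_n,T_n'\in\T_n$ are independent and are either both uniform or both Yule trees. There are a constant $\kappa$ and a nondecreasing sequence $w_n=O(\log n)$ with limit in $(0,\infty]$ such that
$$\frac{F_n-\kappa n}{\sqrt{nw_n}}\Rightarrow N(0,1),$$
with convergence of the first two moments. In the Yule case, the limit of $w_n$ is finite.
\end{theorem}

Our starting point is the method of Schweinsberg and Shuai \cite{SS}. They use the coalescent point process to approximate branch lengths by sums of functions of windows of an i.i.d.\ sequence, prove a central limit theorem for these sums, and then bound the error. Devroye \cite{Dev} used a similar representation for local counts in search trees. For additive functionals of a single random tree, see also \cite{HJ,Jan}.

Two difficulties arise here. First, there is no formula for the rotation distance from which to read off the summands. Second, cutting a uniform tree at a given leaf costs about $\sqrt n$ rotations, which is the size of the fluctuations that we want to describe. We deal with both by defining the contribution of a window to be its average effect on a much larger pair of trees. These contributions are exactly consistent under conditional expectation, and this forces the errors from cutting to be orthogonal across scales. The errors then either become negligible, or they accumulate until the standard deviation is much larger than $\sqrt n$. The limit is normal in both cases. The construction is in the spirit of Gordin's martingale approximation \cite{Gor} and of the consistent families that Aizenman and Wehr \cite{AW} built for disordered spin systems.

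\subsection{Organization of the paper}

Section \ref{sec:cpp} constructs both models from i.i.d.\ sequences and bounds the effect of deleting a window. Section \ref{sec:approx} constructs the approximation of $F$, and Section \ref{sec:clt} proves a central limit theorem for it. Section \ref{sec:error} controls the conditioning that defines uniform trees and completes the proof of Theorem \ref{thm:general}. Theorems \ref{thm:uniform}, \ref{thm:yule}, and \ref{thm:meander} are deduced in Section \ref{sec:applications}. Throughout, $C$ is a constant that depends only on $F$ and may change at each appearance, and $|s|$ is the $\ell^1$ norm of $s\in\Z^2$.

\section{Coalescent point process}\label{sec:cpp}

\subsection{Building a tree from a sequence}

Let $g=(g_1,\dots,g_n)$ be a real sequence, where we think of $g_t$ as the time at which the lineages of the leaves $t-1$ and $t$ separate. Write $i\prec j$ if $g_i<g_j$, or if $g_i=g_j$ and $i<j$. The tree $T(g)\in\T_n$ has the $\prec$-smallest index as its root, and its two subtrees are built in the same way from the terms to the left and to the right of that index. This is the Cartesian tree of $g$ \cite{Vui}. For i.i.d.\ times, it is the shape of a coalescent point process \cite{Pop,Lam}.

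We identify $T(g)$ with a triangulation of the polygon with vertices $0,\dots,n+1$. Declare that $0$ and $n+1$ precede all other indices. For $1\le t\le n$, let $t^-$ and $t^+$ be the nearest indices to the left and to the right of $t$ that precede $t$. Leaf $i$ corresponds to the side $\{i,i+1\}$, and node $t$ to the triangle $\{t^-,t,t^+\}$. Thus $\{i,j\}$ is an edge, meaning a side or a diagonal, exactly when both $i$ and $j$ precede every index strictly between them. Every edge except $\{0,n+1\}$ has the form $\{t,t^-\}$ or $\{t,t^+\}$.

We call $t$ a left record of $g$ if $t^-=0$ and a right record if $t^+=n+1$. The left records are the nodes on the path from the root to leaf $0$, and the right records are those on the path to leaf $n$. We will use the following standard bound \cite{CW,STT}.

\begin{lemma}\label{lem:diagonals}
If exactly $j$ diagonals of $T$ are not diagonals of $T'$, then $j\le d(T,T')\le2j$.
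\end{lemma}

\begin{proof}
A flip removes one diagonal, which gives the lower bound. The common diagonals cut the polygon into cells. Consider a cell in which each triangulation has $i$ diagonals, and fix one of its vertices. Unless this vertex is joined to all the others in the cell, some flip within the cell increases its degree. Each of the two triangulations of the cell therefore reaches the same fan in at most $i$ flips. Summing over the cells gives the upper bound.
\end{proof}

\subsection{Sampling a pair of trees}

In both models we use i.i.d.\ letters $\xi_i=(\xi_i^1,\xi_i^2)$ with independent coordinates, and we denote their law by $\PP$. A word $x=(x_1,\dots,x_m)$ determines two sequences of times, one for each coordinate $c\in\{1,2\}$, and hence a pair of trees in $\T_m$. We write $F(x)$ for the value of $F$ at this pair. We write $R(x)$ for the number of left records plus the number of right records, summed over the two sequences.

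In the \emph{Yule case}, $\xi_i^c$ is uniform on $(0,1)$, and the times are the letters themselves. The word $(\xi_1,\dots,\xi_n)$ then gives two independent Yule trees.

In the \emph{uniform case}, words have letters in $\Z^2$, and the times are the partial sums $S_i(x)=x_1+\dots+x_i$ for $1\le i\le m$. The random letters have distribution
$$\PP(\xi^c_i=j)=2^{-j-2},\qquad j\ge-1,$$
which has mean $0$ and variance $2$. We put $S_0(x)=0$, $S(x)=S_m(x)$, and $S_i=\xi_1+\dots+\xi_i$. Let $\Q_n$ be the law $\PP$ conditioned on the event that $S_n=0$ and $S_i^c\ge0$ for all $i\le n$ and both $c$.

\begin{lemma}\label{lem:code}
Under $\Q_n$, the word $(\xi_1,\dots,\xi_n)$ gives two independent uniform trees. In tree $c$, node $t$ has exactly $S_t^c$ ancestors with a label larger than $t$.
\end{lemma}

\begin{proof}
Call a sequence of nonnegative integers admissible if it never decreases by more than $1$ in one step and is either empty or ends with $0$. Split a nonempty admissible sequence at its first zero. The terms before that zero, each reduced by $1$, and the terms after it form an arbitrary pair of admissible sequences. By induction, $g\mapsto T(g)$ is a bijection from the admissible sequences of length $n$ to $\T_n$, and $g_t$ counts the ancestors of $t$ with a larger label. Each admissible value of $(S_1^c,\dots,S_n^c)$ has probability $4^{-n}$ under $\PP$.
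\end{proof}

To treat the two cases together, we set $S(x)=0$ in the Yule case. The size of the boundary of a nonempty word is
\begin{equation}\label{eq:b}
b(x)=1+R(x)+\sum_{c=1}^2
\begin{cases}
\log(1/\min_ix_i^c)&\text{in the Yule case},\\
2a^c(x)+S^c(x)&\text{in the uniform case},
\end{cases}
\end{equation}
where $a^c(x)=-\min_{0\le i\le m}S_i^c(x)$. Note that $2a^c+S^c$ is the sum of the heights of the two ends of the path above its minimum. Writing $xy$ for concatenation, we therefore have
\begin{equation}\label{eq:bsub}
b(xy)\le b(x)+b(y),\qquad|S(x)|\le b(x).
\end{equation}

\begin{lemma}\label{lem:bmoment}
The norm $\|b(\xi_1,\dots,\xi_m)\|_4$ under $\PP$ is at most $C\log(m+1)$ in the Yule case and at most $C\sqrt m$ in the uniform case.
\end{lemma}

\begin{proof}
We consider one coordinate. In the Yule case, the number of records of either kind is a sum of independent Bernoulli variables with means $1,1/2,\dots,1/m$, and the logarithm in \eqref{eq:b} is the maximum of $m$ standard exponential variables. This gives the first bound.

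In the uniform case, Doob's inequality gives $\|\max_{i\le m}|S_i^c|\|_p=O(\sqrt m)$ for each $p$. This bounds $2a^c+S^c$. It also bounds the number of left records, because their values are distinct integers. The right records correspond to times at which the reversed walk $\hat S_j=S_m^c-S_{m-j}^c$ equals its running maximum. Let $N_y$ be the number of these times at level $y$. At each of them, the next step raises the maximum with probability $1/4$. Hence
\begin{equation}\label{eq:ladder}
\PP(N_y>i)\le(3/4)^i,\qquad i\ge0.
\end{equation}
By H\"older's inequality and Markov's inequality with $p=16$,
\[\Big\|\sum_{y\ge0}N_y\Big\|_4\le\sum_{y\ge0}\|N_y\|_8\,\PP\Big(\max_{j\le m}\hat S_j\ge y\Big)^{1/8}\le C+C\sum_{y\ge1}\min\Big(1,\frac m{y^2}\Big)\le C\sqrt m.\qedhere\]
\end{proof}

\subsection{Deleting a window}

Let $I=\{p+1,\dots,q\}$ be a nonempty interval of indices. Let $g_I$ be the restriction of $g$ to $I$, and let $g_{-I}$ be the sequence that remains when these terms are deleted. Define $X_I(g)$ to be the sum of the following numbers:
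\begin{enumerate}
\item[(i)] the number of left records of $g_I$ plus the number of its right records;
\item[(ii)] the number of right records of $(g_1,\dots,g_p)$ with value at least $\min g_I$;
\item[(iii)] the number of left records of $(g_{q+1},\dots,g_n)$ with value at least $\min g_I$.
\end{enumerate}

\begin{lemma}\label{lem:delete}
For any two sequences $g$ and $g'$ of length $n$,
$$\big|F(T(g),T(g'))-F(T(g_I),T(g'_I))-F(T(g_{-I}),T(g'_{-I}))\big|\le K+2K\big(X_I(g)+X_I(g')\big).$$
\end{lemma}

\begin{proof}
The tree $\hat T=T(g_{-I})\circ_pT(g_I)$ is obtained by gluing the triangulations of $g_{-I}$ and $g_I$ along the chord $\{p,q+1\}$. An edge of $T(g)$ with both endpoints in $I$ is an edge of $T(g_I)$, and an edge with no endpoint in $I$ is an edge of $T(g_{-I})$. Consider an edge $\{t,t^\pm\}$ with exactly one endpoint in $I$. It is counted by (i) if $t\in I$, by (ii) if $t\le p$, and by (iii) if $t>q$. Thus at most $X_I(g)$ diagonals of $T(g)$ are missing from $\hat T$, and Lemma \ref{lem:diagonals} gives $d(T(g),\hat T)\le2X_I(g)$. The same holds for $g'$. The result follows from (A1) and (A2).
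\end{proof}

Deleting a final segment shows that, for all words $x$ and $y$,
\begin{equation}\label{eq:concat}
|F(xy)-F(x)-F(y)|\le C\big(1+R(x)+R(y)\big).
\end{equation}

\section{Approximation of $F$}\label{sec:approx}

In this section and the next, we work under $\PP$.

\subsection{The effect of a window on the mean}

Let $U_k$ and $V_l$ be independent words of $k$ and $l$ random letters, and put $e_k=\E[F(U_k)]$. In the uniform case, deleting $x$ from $U_kxV_l$ leaves a jump of size $S(x)$ in the sequence of times. For a word $y$, let $y^{(s)}$ be the word obtained by adding $s$ to the first letter, if there is one. This changes neither $F(y)$ nor $R(y)$. Define
$$\varphi_{k,l}(s)=\E\big[F\big(U_kV_l^{(s)}\big)\big],$$
so that $\varphi_{k,l}(0)=e_{k+l}$ and $\varphi_{k,0}(s)=e_k$. In the Yule case, only $s=0$ is used.

\begin{lemma}\label{lem:insert}
For all $k,l\ge0$, all $s$, and all nonempty words $x$,
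\begin{align}
\big|\E[F(U_kxV_l)]-F(x)-\varphi_{k,l}(S(x))\big|&\le Cb(x),\label{eq:insert}\\
|\varphi_{k,l}(s)-e_k-e_l|&\le C\sqrt{k+l+1},\label{eq:crude}\\
|e_{k+1}-e_k|&\le C.\label{eq:increment}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:delete} to the window occupied by $x$. To prove \eqref{eq:insert}, it is enough to bound the expectations of (ii) and (iii) by $Cb(x)$ in each coordinate $c$.

In the Yule case, put $u=\min_ix_i^c$. Each of the two expectations is at most
$$\sum_{j\ge0}\int_u^1(1-v)^j\,dv=\log(1/u).$$
In the uniform case, (ii) counts times at which the reversed walk of $U_k$ is at its running maximum, at a level no higher than $a^c(x)$. By \eqref{eq:ladder}, its mean is at most $4(a^c(x)+1)$. The records in (iii) have strictly decreasing integer values. If $\zeta\ge-1$ is coordinate $c$ of the first letter of $V_l$, there are therefore at most $S^c(x)+a^c(x)+\zeta+1$ of them. Since $\E[\zeta]=0$, this proves \eqref{eq:insert}.

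The bound \eqref{eq:crude} follows from \eqref{eq:concat} and Lemma \ref{lem:bmoment}. For \eqref{eq:increment}, take $l=0$ in \eqref{eq:insert} and let $x$ be one random letter.
\end{proof}

\subsection{The effect of a jump}

Even a jump of size one can alter a number of diagonals that grows with $k$ and $l$. The next lemma shows that its effect on the mean is nevertheless almost additive, uniformly in $k$ and $l$. We will use the negative binomial probabilities
$$p_k(y)=\PP(S_k^1=y)=\binom{2k+y-1}{k-1}2^{-2k-y},\qquad y\ge-k.$$
For $k\ge2$ and $y\ge-k$, they satisfy
\begin{equation}\label{eq:gradient}
|p_k(y-1)-p_k(y)|=\frac{|y+1|}{2k+y-1}\,p_k(y)\le\frac{|y+1|}{k-1}\,p_k(y).
\end{equation}

\begin{lemma}\label{lem:jump}
In the uniform case, for all $k,l\ge0$ and $s,t\in\Z^2$,
$$|\varphi_{k,l}(s+t)-\varphi_{k,l}(s)-\varphi_{k,l}(t)+\varphi_{k,l}(0)|\le C(|s|+|t|).$$
\end{lemma}

\begin{proof}
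We may assume that $l\ge1$ and $\lambda:=|s|+|t|\ge1$. For $1\le m\le l$, apply \eqref{eq:insert} with $x$ equal to the first $m$ letters of $V_l^{(z)}$, and take expectations. Since $b(y^{(z)})\le b(y)+3|z|$, Lemma \ref{lem:bmoment} gives
\begin{equation}\label{eq:harmonic}
\big|\varphi_{k,l}(z)-e_m-\E[\varphi_{k,l-m}(z+S_m)]\big|\le C(|z|+\sqrt m),\qquad z\in\Z^2.
\end{equation}
Put $L_0=0$ and $L_j=\min(4^j\lambda^2,l)$ for $j\ge1$, and let $J$ be the first index with $L_J=l$. Use \eqref{eq:harmonic} successively for $j=0,\dots,J-1$, with $l-L_j$ in place of $l$ and with $m=L_{j+1}-L_j$. Because $\varphi_{k,0}$ is constant, we get
\begin{equation}\label{eq:telescope}
\varphi_{k,l}(z)=\text{constant}+\sum_{j=0}^{J-1}\E[r_j(z+S_{L_j})]
\end{equation}
for some functions with $|r_j(z)|\le C(|z|+2^j\lambda)$. The term $j=0$ contributes at most $C\lambda$ to the second difference in the statement.

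Now fix $1\le j<J$ and write $L=L_j$, so that $\sqrt L=2^j\lambda$ and $L/2$ is an integer which is at least $2$. For signed measures on $\Z^2$, the norm $\|\mu\|=\sum_z(1+|z|/\sqrt L)|\mu(z)|$ satisfies $\|\mu*\nu\|\le\|\mu\|\|\nu\|$. Let
$$\mu_s(z)=\PP(S_{L/2}+s=z)-\PP(S_{L/2}=z).$$
If $u$ is one of the two standard basis vectors, then \eqref{eq:gradient} gives $\|\mu_u\|\le C/\sqrt L$. The measure $\mu_s$ is a sum of $|s|$ translates of measures $\pm\mu_u$, by vectors of norm at most $|s|\le\sqrt L$. Hence $\|\mu_s\|\le C|s|/\sqrt L$, and likewise for $\mu_t$. The contribution of the $j$th term of \eqref{eq:telescope} to the second difference therefore has absolute value
$$\Big|\sum_zr_j(z)(\mu_s*\mu_t)(z)\Big|\le C\sqrt L\,\|\mu_s\|\|\mu_t\|\le\frac{C\lambda^2}{\sqrt L}=C2^{-j}\lambda.$$
Summing over $j$ proves the lemma.
\end{proof}

\subsection{A consistent approximation}

For an interval $I$ of positive integers, let $\xi_I$ be the word $(\xi_i)_{i\in I}$, and abbreviate $b_I=b(\xi_I)$ and $S_I=S(\xi_I)$.

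\begin{proposition}\label{prop:approx}
There are a constant $\kappa$, a function $\Gamma:\Z^2\to\R$, and functions $h_m$ on words of length $m$, such that the variables $h_I=h_{|I|}(\xi_I)$ are square integrable and have the following properties.
\begin{enumerate}
\item[\textup{(a)}] $\E[h_I]=0$ and $\E[h_IS_I]=0$. If $I\subseteq J$ are intervals, then $\E[h_J\,|\,\xi_I]=h_I$.
\item[\textup{(b)}] $|F(\xi_I)+\Gamma(S_I)-\kappa|I|-h_I|\le Cb_I$ almost surely.
\item[\textup{(c)}] $\Gamma(0)=0$, $|\Gamma(s)|\le C|s|^2$, and $|\Gamma(s+t)-\Gamma(s)-\Gamma(t)|\le C(|s|+|t|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\langle\cdot\rangle_N$ denote the average over $(k,l)\in\{0,\dots,N-1\}^2$. In the uniform case, put
$$\Gamma^N(s)=\langle\varphi_{k,l}(s)-\varphi_{k,l}(0)\rangle_N-\alpha_N\cdot s,$$
where $\alpha_N\in\R^2$ is chosen so that $\Gamma^N$ vanishes at the two standard basis vectors. By Lemma \ref{lem:jump}, $\Gamma^N$ satisfies the last inequality in (c). Moving from $0$ to $s$ in unit steps then gives $|\Gamma^N(s)|\le C|s|^2$. In the Yule case, put $\Gamma^N=0$ and $\alpha_N=0$.

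For a word $x$ of length $m$, define
$$\Phi_{k,l}(x)=\E[F(U_kxV_l)]-e_{k+l+m},\qquad h_m^N(x)=\langle\Phi_{k,l}(x)\rangle_N-\alpha_N\cdot S(x),$$
and let $c_m^N=\langle e_{k+l+m}-e_{k+l}\rangle_N$. The function $h_m^N$ has mean zero on a random word, and \eqref{eq:insert} gives
\begin{equation}\label{eq:finiteN}
|F(x)+\Gamma^N(S(x))-c_m^N-h_m^N(x)|\le Cb(x).
\end{equation}
By \eqref{eq:increment}, the sequence $c_1^N$ is bounded and $|c_m^N-mc_1^N|\le Cm^2/N$. Thus, for each fixed $m$, the functions $h_m^N$ are bounded in $L^2$.

Appending a random letter $\xi$ to $x$ has the same effect as increasing $l$ by one. Hence
$$\E[h_{m+1}^N(x\xi)]-h_m^N(x)=\frac1{N^2}\sum_{k=0}^{N-1}\big(\Phi_{k,N}(x)-\Phi_{k,0}(x)\big).$$
For $k,l\le N$, the three bounds of Lemma \ref{lem:insert} give $|\Phi_{k,l}(x)|\le|F(x)|+C(b(x)+m+\sqrt N)$. The right-hand side of the display therefore tends to $0$ in $L^2$ as $N\to\infty$. Exchanging the roles of $k$ and $l$, the same is true of $\E[h_{m+1}^N(\xi x)]-h_m^N(x)$.

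By a diagonal argument, there is a subsequence along which $c_1^N\to\kappa$, $\Gamma^N\to\Gamma$ pointwise, and $h_m^N\to h_m$ weakly in $L^2$ for every $m$. Property (c) passes to the limit. By dominated convergence, $\Gamma^N(S_I)\to\Gamma(S_I)$ in $L^2$. The set of random variables bounded in absolute value by $Cb_I$ is closed and convex in $L^2$, hence weakly closed, so \eqref{eq:finiteN} yields (b). Conditional expectation is weakly continuous, so $h_m$ has mean zero and
$$\E[h_{m+1}(x\xi)]=\E[h_{m+1}(\xi x)]=h_m(x)$$
for almost every $x$. By iteration, $\E[h_J\,|\,\xi_I]=h_I$ whenever $I\subseteq J$.

Finally, for any $\beta\in\R^2$, we may subtract $\beta\cdot S(x)$ from each $h_m(x)$ and $\beta\cdot s$ from $\Gamma(s)$ without losing these properties. In the uniform case, choose $\beta$ so that $\E[h_1(\xi_1)\xi_1]=0$. Then $\E[h_I\xi_i]=\E[h_{\{i\}}\xi_i]=0$ for every $i\in I$, which completes the proof of (a).
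\end{proof}

Combining (b) and (c) with \eqref{eq:bsub} and \eqref{eq:concat}, we see that for adjacent intervals $I$ and $J$, almost surely,
\begin{equation}\label{eq:toll}
|h_{I\cup J}-h_I-h_J|\le C(b_I+b_J).
\end{equation}

\section{Central limit theorem for the approximation}\label{sec:clt}

Define $\sigma_m^2=\E[h_{[1,m]}^2]$ and $w_m=\sigma_m^2/m$.

\subsection{Moment computations}

\begin{lemma}\label{lem:variance}
The sequence $w_m$ is nondecreasing, its limit is positive, and $w_{2m}\le w_m+C$. In the Yule case, the limit is finite.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:approx}(a), $h_{[1,m]}$ is a martingale in $m$. Let $\Delta_m=h_{[1,m]}-h_{[1,m-1]}$, with $h_\emptyset=0$. Since the letters are independent,
$$\E[\Delta_{m+1}\,|\,\xi_{[2,m+1]}]=h_{[2,m+1]}-h_{[2,m]},$$
which has the same law as $\Delta_m$. Hence $\E[\Delta_m^2]$ is nondecreasing, and so is its running average $w_m$.

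The variable $\tau_m=h_{[1,2m]}-h_{[1,m]}-h_{[m+1,2m]}$ has conditional mean zero given either half of the word. Therefore $\sigma_{2m}^2=2\sigma_m^2+\E[\tau_m^2]$, that is,
$$w_{2m}-w_m=\frac{\E[\tau_m^2]}{2m}.$$
By \eqref{eq:toll} and Lemma \ref{lem:bmoment}, this is at most $C$. In the Yule case it is at most $Cm^{-1}\log^2(m+1)$, which is summable over the powers of two.

It remains to rule out that $w_m=0$ for all $m$. In that case, $h_I=0$ almost surely for every $I$. Every pair of trees is produced with positive probability by words with $S(x)=0$ and $b(x)\le3+R(x)$. In the uniform case this follows from Lemma \ref{lem:code}, and in the Yule case we take all times in $(1/2,1)$. Fix $A\in\T_2$. For every $B$, the tree $A\circ_1B$ has left and right records numbering three in total. Proposition \ref{prop:approx}(b) would therefore give
$$|F(A\circ_1B,A\circ_1B')-\kappa(n+2)|\le C\qquad\text{for all $n$ and all }B,B'\in\T_n.$$
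By (A2), $|F(B,B')-\kappa n|$ would then be bounded, which contradicts (A3).
\end{proof}

It follows that $w_n=O(\log n)$. It also follows that
\begin{equation}\label{eq:slow}
\lim_{n\to\infty}w_{\lfloor\theta n\rfloor}/w_n=1\qquad\text{for every }\theta\in(0,1).
\end{equation}
Indeed, either $w_n$ has a finite positive limit, or $w_n\to\infty$ while $w_n-w_{\lfloor\theta n\rfloor}$ stays bounded. The next bound uses a doubling argument that goes back to Ibragimov \cite{Ibr}.

\begin{lemma}\label{lem:fourth}
For all $m\ge1$, we have $\|h_{[1,m]}\|_4\le C\sqrt{m(1+w_m)}$.
\end{lemma}

\begin{proof}
Let $A_j=\max_{m\le2^j}\|h_{[1,m]}\|_4$, which is finite by Proposition \ref{prop:approx}(b) and (c). If $I$ and $J$ are adjacent intervals of length at most $2^j$, then $h_I$ and $h_J$ are independent and centered, so $\E[(h_I+h_J)^4]\le2A_j^4+6\sigma_{2^j}^4$. By \eqref{eq:toll} and Lemma \ref{lem:bmoment},
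$$A_{j+1}\le2^{1/4}A_j+C\sqrt{2^j(1+w_{2^j})}.$$
Since $w_m$ is nondecreasing and $2^{1/4}<2^{1/2}$, iteration gives $A_j\le C\sqrt{2^j(1+w_{2^j})}$. Now choose $j$ with $m\le2^j<2m$, and use $w_{2m}\le w_m+C$.
\end{proof}

\subsection{Central limit theorem for the sum over windows}

\begin{proposition}\label{prop:clt}
Under $\PP$, we have $h_{[1,n]}/\sigma_n\Rightarrow Z$, where $Z$ is standard normal. In the uniform case,
$$\Big(\frac{h_{[1,n]}}{\sigma_n},\ \Big(\frac{S_{\lfloor nt\rfloor}}{\sqrt n}\Big)_{0\le t\le1}\Big)\Rightarrow(Z,\sqrt2\,W),$$
where $W$ is a standard planar Brownian motion independent of $Z$.
\end{proposition}

\begin{proof}
Let $I_1,\dots,I_k$ be the first $k$ consecutive windows of length $\ell=\lfloor n/k\rfloor$. The variables $h_{I_j}$ are i.i.d., and $\E[h_{[1,n]}h_{I_j}]=\sigma_\ell^2$ by Proposition \ref{prop:approx}(a). Hence
\begin{equation}\label{eq:windows}
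\frac1{\sigma_n^2}\,\E\Big[\Big(h_{[1,n]}-\sum_{j=1}^kh_{I_j}\Big)^2\Big]=1-\frac{k\ell w_\ell}{nw_n}.
\end{equation}
By \eqref{eq:slow}, this tends to $0$ for each fixed $k$. We can therefore let $k=k_n\le\sqrt n$ tend to infinity so slowly that \eqref{eq:windows} still tends to $0$. Then $k\sigma_\ell^2/\sigma_n^2\to1$. By Lemma \ref{lem:fourth}, for large $n$ the fourth moments of the variables $h_{I_j}/\sigma_n$ sum to at most $C/k$. Lyapunov's theorem proves the first claim.

In the uniform case, the vectors $(h_{I_j}/\sigma_n,S_{I_j}/\sqrt n)$ are i.i.d., their fourth moments sum to $O(1/k)$, and $\E[h_{I_j}S_{I_j}]=0$. Also, $S_{\lfloor nt\rfloor}-\sum_{j\le kt}S_{I_j}$ is a sum of $o(n)$ letters. Lyapunov's theorem and the Cram\'er--Wold device give the joint convergence of the finite-dimensional distributions. Tightness follows from Donsker's theorem.
\end{proof}

\section{Error bounds}\label{sec:error}

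We now pass from $\PP$ to $\Q_n$ in the uniform case. Since $\Q_n$ is absolutely continuous with respect to $\PP$, the almost sure bounds of Section \ref{sec:approx} remain valid. We write $\|\cdot\|_{3,n}$ for the norm in $L^3(\Q_n)$.

\subsection{The law of a window under the conditioning}

Consider a window $I\subseteq[1,n]$ with $k$ letters before it and $l$ letters after it. For integers $y\ge0$, let $q_k(y)$ be the probability that one coordinate of the walk goes from $0$ to $y$ in $k$ steps while staying nonnegative. Let $\tilde q_l(y)$ be the corresponding probability of going from $y$ to $0$ in $l$ steps. By the Markov property, the law of $\xi_I$ under $\Q_n$ has density $\prod_{c=1}^2\rho(a^c(x),S^c(x))$ with respect to its law under $\PP$, where
\begin{equation}\label{eq:rho}
\rho(a,s)=\frac1{q_n(0)}\sum_{y\ge a}q_k(y)\,\tilde q_l(y+s),\qquad a\ge\max(0,-s).
\end{equation}

\begin{lemma}\label{lem:density}
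We have
\begin{equation}\label{eq:rhobound}
\rho(a,s)\le C\Big(\frac n{1+\max(k,l)}\Big)^{3/2}\Big(1+\frac{|s|}{\sqrt{1+\min(k,l)}}\Big).
\end{equation}
If $k=l=\lfloor\epsilon n\rfloor$ for a fixed $\epsilon\in(0,1/4)$, then there is a continuous function $\Psi_\epsilon$ such that
$$\rho(a,s)-\Psi_\epsilon(a/\sqrt n,s/\sqrt n)\to0,$$
uniformly when $(a,s)/\sqrt n$ stays in a bounded set.
\end{lemma}

\begin{proof}
Replace each step of size $j$ by $j+1$ unit steps up followed by one unit step down. A path counted by $q_k(y)$ becomes, after removal of its last step, a nonnegative path with $k+y$ steps up and $k-1$ steps down. The ballot theorem gives the first formula below, for $k\ge1$. A path counted by $\tilde q_l(y)$, followed by a step of size $-1$, first hits $-1$ at time $l+1$. The hitting time theorem gives the second formula:
\begin{equation}\label{eq:ballot}
q_k(y)=\frac{y+2}{k+y+1}\,p_k(y),\qquad\tilde q_l(y)=\frac{2(y+1)}{l+1}\,p_{l+1}(-y-1).
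\end{equation}
The local limit theorem states that $\sqrt k\,p_k(y)-(4\pi)^{-1/2}e^{-y^2/4k}\to0$ uniformly in $y$. In particular, $p_k(y)\le C/\sqrt k$. Since $S_k^1$ has mean $0$ and variance $2k$, both $q=q_k$ and $q=\tilde q_k$ satisfy, for all $k\ge0$,
\begin{equation}\label{eq:qbounds}
q(y)\le\frac{C(y+1)}{(k+1)^{3/2}},\qquad\sum_yq(y)\le\frac C{\sqrt{k+1}},\qquad\sum_y(y+1)q(y)\le C.
\end{equation}
Also, $q_n(0)=\Cat_n4^{-n}\sim\pi^{-1/2}n^{-3/2}$. In \eqref{eq:rho}, apply the first bound in \eqref{eq:qbounds} to the factor with the larger index, and the other two bounds to the remaining factor. This gives \eqref{eq:rhobound}.

Now let $k=l=\lfloor\epsilon n\rfloor$, and suppose that $a,|s|\le L\sqrt n$. By \eqref{eq:ballot} and \eqref{eq:qbounds}, the terms of \eqref{eq:rho} with $y>L\sqrt n$ contribute at most
$$C\epsilon^{-3/2}\,k^{-1}\,\E\big[(S_k^1+2)^2;\ S_k^1>L\sqrt n\big],$$
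which tends to $0$ as $L\to\infty$, uniformly in large $n$. By \eqref{eq:ballot} and the local limit theorem, the other terms form a Riemann sum, up to an error which tends to $0$ uniformly. The second claim follows with
$$\Psi_\epsilon(\alpha,\beta)=c_\epsilon\int_\alpha^\infty u(u+\beta)\exp\Big(-\frac{u^2+(u+\beta)^2}{4\epsilon}\Big)\,du$$
for a constant $c_\epsilon$.
\end{proof}

\subsection{Error from the two ends}

\begin{lemma}\label{lem:ends}
Let $1\le m\le(n+1)/2$, and let $J$ be $[1,m]$ or $[n-m+1,n]$. Then
$$\|b_J\|_{3,n}\le C\sqrt m,\qquad\|h_J\|_{3,n}\le C\sqrt{m(1+w_m)}.$$
\end{lemma}

\begin{proof}
We treat $J=[1,m]$. The other case is the same, because \eqref{eq:rhobound} is symmetric in $k$ and $l$. Split $J$ into the windows $I_i=J\cap[2^i,2^{i+1})$ for $0\le i\le\log_2m$. For each of them, $1+\min(k,l)\ge|I_i|$ and $1+\max(k,l)\ge n/2$. By \eqref{eq:rhobound}, the density of $\xi_{I_i}$ is at most $C(1+|S_{I_i}|/\sqrt{|I_i|})^2$, which is bounded in $L^4(\PP)$. H\"older's inequality then gives $\|Y\|_{3,n}\le C\|Y\|_4$ for every function $Y$ of $\xi_{I_i}$. By Lemmas \ref{lem:bmoment} and \ref{lem:fourth},
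$$\|b_{I_i}\|_{3,n}\le C2^{i/2},\qquad\|h_{I_i}\|_{3,n}\le C2^{i/2}\sqrt{1+w_m}.$$
By \eqref{eq:bsub}, we get $\|b_{I_0\cup\dots\cup I_i}\|_{3,n}\le C2^{i/2}$, which includes the first claim. For the second, attach the windows one at a time. By \eqref{eq:toll}, attaching $I_i$ changes $h$ by a variable of norm at most $C2^{i/2}\sqrt{1+w_m}$, and we sum over $i$.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $1\le m\le n/4$ and $I=[m+1,n-m]$. Then
\begin{align}
\|h_{[1,n]}-h_I\|_{3,n}&\le C\sqrt{m(1+w_m)},\label{eq:middle}\\
\|F(\xi_{[1,n]})-\kappa n-h_{[1,n]}\|_{3,n}&\le C.\label{eq:whole}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:bsub}, \eqref{eq:toll}, and Lemma \ref{lem:ends}, the first bound will follow from $\|b_I\|_{3,n}\le C\sqrt m$. Fix a coordinate $c$. The walk is nonnegative under $\Q_n$, so
$$2a^c(\xi_I)+S_I^c\le S_m^c+S_{n-m}^c.$$
Each left record of the window is node $m+1$ or an ancestor of it with a larger label. By Lemma \ref{lem:code}, there are $S_{m+1}^c+1$ such nodes. Each right record is node $n-m$ or an ancestor of it with a smaller label. Since a uniform tree has the same law as its mirror image, the number of these nodes has the same law as $S_{m+1}^c+1$. Finally, $S_n=0$, so \eqref{eq:bsub} and Lemma \ref{lem:ends} show that $S_m$, $S_{m+1}$, and $S_{n-m}$ all have norm at most $C\sqrt m$. This proves \eqref{eq:middle}.

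Under $\Q_n$, we have $\Gamma(S_n)=0$ and $b_{[1,n]}=1+R(\xi_{[1,n]})$. A tree in $\T_n$ with $j$ right records corresponds to a sequence of $j$ trees with $n-j$ internal nodes in total. There are $\frac j{2n-j}\binom{2n-j}n$ such sequences. Since $\binom{2n-j}n\le2^{-j}\binom{2n}n$, the probability of having $j$ right records is at most $2j2^{-j}$, and the same holds for left records. Hence $\|b_{[1,n]}\|_{3,n}\le C$, and \eqref{eq:whole} follows from Proposition \ref{prop:approx}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}
The claims about $w_n$ follow from Lemma \ref{lem:variance}. In particular, $\sigma_n=\sqrt{nw_n}$ is at least a positive multiple of $\sqrt n$ for large $n$.

In the Yule case, Proposition \ref{prop:approx}(b) and Lemma \ref{lem:bmoment} give $\|F_n-\kappa n-h_{[1,n]}\|_2\le C\log(n+1)$. Since $h_{[1,n]}/\sigma_n$ has mean $0$ and variance $1$, the result follows from Proposition \ref{prop:clt}.

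In the uniform case, $F_n$ has the law of $F(\xi_{[1,n]})$ under $\Q_n$. Fix $\epsilon\in(0,1/4)$, and let $m=\lfloor\epsilon n\rfloor$ and $I=[m+1,n-m]$. Let
$$\Theta_n=\prod_{c=1}^2\rho(a^c(\xi_I),S_I^c)$$
be the density of this window. The variables $a^c(\xi_I)/\sqrt n$ and $S_I^c/\sqrt n$ are continuous functions of the rescaled walk in $I$. By Lemma \ref{lem:density} and Proposition \ref{prop:clt}, applied to the letters in $I$, we have under $\PP$ that
$$(h_I/\sigma_{|I|},\Theta_n)\Rightarrow(Z,\Theta),$$
where $\Theta$ is a function of $W$ and so is independent of $Z$. By \eqref{eq:rhobound}, the sequence $\Theta_n$ is bounded in $L^2(\PP)$. It is thus uniformly integrable, and $\E[\Theta]=1$. For every bounded continuous function $f$, we obtain
$$\E_{\Q_n}[f(h_I/\sigma_{|I|})]=\E[\Theta_nf(h_I/\sigma_{|I|})]\to\E[\Theta]\,\E[f(Z)]=\E[f(Z)].$$
Together with \eqref{eq:slow}, this shows that $h_I/\sigma_n\Rightarrow\sqrt{1-2\epsilon}\,Z$ under $\Q_n$. By Lemma \ref{lem:middle},
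$$\limsup_{n\to\infty}\Big\|\frac{F(\xi_{[1,n]})-\kappa n}{\sigma_n}-\frac{h_I}{\sigma_n}\Big\|_{3,n}\le C\sqrt\epsilon,$$
where $C$ does not depend on $\epsilon$. Letting $\epsilon\to0$ proves that $(F_n-\kappa n)/\sigma_n\Rightarrow Z$.

To obtain the moments, apply Lemma \ref{lem:ends} to the two halves of $[1,n]$. With \eqref{eq:toll}, this gives $\|h_{[1,n]}\|_{3,n}\le C\sigma_n$ for large $n$. By \eqref{eq:whole}, the variables $(F_n-\kappa n)/\sigma_n$ are then bounded in $L^3$, so their first two moments converge.
\end{proof}

\section{Rotation distance and meandric systems}\label{sec:applications}

\subsection{Proofs of Theorems \ref{thm:uniform} and \ref{thm:yule}}

\begin{proof}
We apply Theorem \ref{thm:general} with $F=d$. Condition (A1) is the triangle inequality. Condition (A3) holds because $d(T,T)=0$, while the left comb and the right comb have no common diagonal and so are at distance at least $n-1$. Condition (A2) follows from the identity
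\begin{equation}\label{eq:additive}
d(A\circ_iB,A'\circ_iB')=d(A,A')+d(B,B'),
\end{equation}
which is a consequence of Lemma 3 in \cite{STT}. We include a short proof.

The left-hand side is at most the right-hand side, because the two parts can be transformed separately. For the converse, let $L$ be the interval of leaves that come from $B$, and let $L'$ consist of the other leaves together with the leftmost leaf of $L$. The subtrees of $A\circ_iB$ spanned by $L$ and $L'$, with nodes having one child suppressed, are $B$ and $A$, and similarly for $A'\circ_iB'$. A rotation $((X,Y),Z)\leftrightarrow(X,(Y,Z))$ acts as a rotation on the subtree spanned by a set of leaves if each of $X$, $Y$, and $Z$ meets that set. Otherwise it leaves that subtree unchanged. If all three meet $L$, then the leaves of $Y$ lie in $L$ and do not include its leftmost leaf, so $Y$ does not meet $L'$. Each rotation thus changes at most one of the two spanned subtrees, which proves \eqref{eq:additive}.

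It remains to bound the constants. If the expected number of common diagonals is $(\gamma+o(1))n$, then Lemma \ref{lem:diagonals} places the limit of the expected distance divided by $n$ in $[1-\gamma,2(1-\gamma)]$. For $1\le j\le n-1$, there are $n-j+1$ chords $\{p,p+j+1\}$. In the uniform case, each is present with probability $\Cat_j\Cat_{n-j}/\Cat_n$. This is $O(\min(j,n-j)^{-3/2})$ and tends to $\Cat_j4^{-j}$ for fixed $j$. Hence, as in \cite{CRW},
$$\gamma=\sum_{j\ge1}\Cat_j^2\,16^{-j}=\frac{16}\pi-5,$$
and so $0.907<\kappa<1.815$. In the Yule case, the diagonals at the vertices $0$ and $n+1$ correspond to records, so their expected number is $O(\log n)$. Any other chord $\{p,p+j+1\}$ is present with probability $2/((j+1)(j+2))$. Hence
$$\gamma=\sum_{j\ge1}\frac4{(j+1)^2(j+2)^2}=\frac{4\pi^2}3-13,$$
and so $0.840<\kappa^*<1.682$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:meander}}

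\begin{proof}
Given $T\in\T_n$, put each internal node in the same block as its right child, if that child is internal. This is a standard bijection from $\T_n$ to the noncrossing partitions of $\{1,\dots,n\}$: the right records form the block containing $n$, and their left subtrees fill the gaps. Let $\pi_T$ be the permutation whose cycles are the blocks, each in increasing order. Place $2n$ points on a line in the order $1',1'',\dots,n',n''$, and match $i''$ with $\pi_T(i)'$. This is the standard bijection from noncrossing partitions to noncrossing perfect matchings; see \cite{GNP}.

Two independent uniform trees $T_1$ and $T_2$ therefore give a uniform meandric system. Starting from $i''$ and following an upper arc and then a lower arc, we arrive at $(\pi_{T_2}^{-1}\pi_{T_1}(i))''$. Thus the number of loops is the number $F(T_1,T_2)$ of cycles of $\pi_{T_2}^{-1}\pi_{T_1}$. Multiplying either permutation by a transposition changes this number by one.

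Consider the rotation which moves a left child $u$ above its parent $v$. It removes $u$ from its block, inserts $u$ just before $v$ in the block of $v$, and makes no other change to the partition. It therefore multiplies $\pi_T$ by at most two transpositions, so (A1) holds with $K=2$.

In $A\circ_iB$ with $B\in\T_m$, the nodes of $B$ have labels $i+1,\dots,i+m$, whatever the shapes of $A$ and $B$. The blocks are those of $A$ and those of $B$, except that the block of the root of $B$ may be appended to one block of $A$. Hence $\pi_{A\circ_iB}$ differs by at most one transposition from the permutation that acts as $\pi_B$ on these $m$ labels and as $\pi_A$ on the others. This gives (A2) with $K=2$.

Finally, $F(T,T)=n$, while the left comb and the right comb give the identity and a single cycle, for which $F=1$. Thus (A3) holds, and the result follows from Theorem \ref{thm:general}.
\end{proof}

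\end{document}
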